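\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmstar}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fus}{\mathrm{fus}}

\begin{document}
\title{Loop-space scalar curvature and null-homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar curvature of the loop space of a Riemannian manifold was
identified heuristically by Stolz with the integral of Ricci curvature along
loops. The analogue of Llarull's comparison theorem suggested by this is
proved here. A map $\phi$ from a closed $n$-manifold to a unit sphere
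$(S^m,h)$ of any dimension is null-homotopic if $\Ric\ge\frac43n\,\phi^*h.$
Neither a positive lower bound on the Ricci curvature nor a spin structure is
required, and the constant cannot be lowered to $n-1.$ The result extends to
arbitrary closed targets and to Ricci curvature bounded below, where it leads
to a Betti number bound for the map.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Stolz} Stolz proposed applying the Lichnerowicz argument to Witten's
Dirac-Ramond operator on the loop space $\cL M=C^\infty(\bbS;M)$ of a string
manifold. In his heuristic the part of scalar curvature is played by
\begin{equation}
\Sc(\gamma)=\int_{\bbS}\Ric(\dot\gamma,\dot\gamma)\,d\theta,\qquad\gamma\in\cL M,
\label{Sc}\end{equation}
and the resulting conjecture is that the Witten genus vanishes when $\Ric>0.$
The hope behind it is that the loop space extracts topological information
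from the Ricci tensor which scalar curvature does not contain. Special cases
are treated by Dessai \cite{Dessai} and Wiemeler \cite{Wiemeler}, while
H\"ohn and H\"ohn \cite{Hoehn} show that rational spin bordism carries no
such information. As a first step towards the operator, Kottke and Melrose
\cite{KM} associate to each string structure a fusive spin structure on
$\cL M.$

In finite dimensions the Lichnerowicz argument also has a relative form, due
to Gromov and Lawson \cite{GL} and Llarull \cite{Llarull}, in which scalar
curvature is compared with the dilation of a map. Here we establish a
relative form for \eqref{Sc}. If $\phi:(M,g)\longrightarrow(Y,h)$ is smooth,
the natural hypothesis is that the scalar curvature of each loop dominates
the energy of its image,
\begin{equation}
\Sc(\gamma)\ge C\int_{\bbS}|d\phi(\dot\gamma)|_h^2\,d\theta\quad\forall\ \gamma\in\cL M.
\label{loopineq}\end{equation}
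This is the case $K=0$ of the inequality of quadratic forms
\begin{equation}
\Ric+Kg\ge C\,\phi^*h,\qquad K\ge0,\ C>0.
\label{hyp}\end{equation}

To normalize the target, call a compact submanifold $Y$ of a Euclidean space,
with its induced metric, \emph{admissible} if each point at distance less
than $1$ from $Y$ has a unique nearest point in $Y.$ The unit sphere is
admissible and, by Nash's embedding theorem, so is any closed Riemannian
manifold once its metric is multiplied by a large constant.

\begin{thmstar} Let $M$ be a closed connected Riemannian manifold of
dimension $n$ and let $\phi:M\longrightarrow Y$ be a smooth map to an
admissible manifold which satisfies \eqref{hyp}.
\begin{enumerate}
\item[i)] If $Y$ is a unit sphere, $K=0$ and $C\ge4n/3,$ then $\phi$ is
null-homotopic.
\item[ii)] If $K=0$ and $C\ge4n,$ then $\phi$ is null-homotopic.
\item[iii)] If $K>0$ and $C\ge16n,$ then $\phi$ is homotopic to a smooth map
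$\psi$ with $\|d\psi\|\le7\sqrt{K/C}.$
\end{enumerate}
\end{thmstar}

None of the constants depends on $Y.$ The identity map of $S^n$ satisfies
\eqref{hyp} with $K=0$ and $C=n-1,$ so the constant in i) is asymptotically
within a factor $4/3$ of the best possible. In iii) the derivative of $\phi$
may be arbitrarily large where the Ricci curvature is large. The conclusion
is that, up to homotopy and the factor $7,$ the Ricci term in \eqref{hyp} can
be discarded.

We should be clear that this falls short of Stolz's conjecture, which is not
decided here, and that no Dirac operator on $\cL M$ is constructed. The
Theorem obstructs the existence of a metric relative to a map, not on a
manifold alone. Its novelty is that the obstruction is the whole homotopy
class of the map, in every codimension and including torsion, and that the
Ricci tensor itself is the comparison metric. If $\Ric\ge(n-1)g$ and $\phi$
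has small Lipschitz constant with respect to $g$ then null-homotopy is
immediate from Myers' theorem. However the `metric' $\Ric$ can have
arbitrarily large diameter, and maps as in i) can be surjective. No
hypothesis on scalar curvature can give the same conclusion.

The homotopy is obtained by averaging $\phi$ in the ambient space and
projecting back to $Y,$ a device used by Schoen and Uhlenbeck \cite{SU} and
by Brezis and Nirenberg \cite{BN}. The averages are taken with the heat
kernel, and the variance identity \eqref{var} is the standard one of
Bakry-\'Emery theory \cite{BGL}. The closest earlier estimate is the
Riemannian Brascamp-Lieb inequality, see Kolesnikov and Milman \cite{KoMi},
which bounds the variance of a function $f$ over the whole manifold by the
mean of $\Ric^{-1}(df,df).$ A homotopy requires a bound at every point and
scale, and this is what Proposition~\ref{square} supplies.

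In \S\ref{SectLoops} the hypothesis is compared with those of Myers and
Llarull. The basic tensor inequality for the heat flow is proved in
\S\ref{SectSquare} and used in \S\ref{SectOsc} to control the oscillation of
the flow in space and in time. The proof of the Theorem is completed in
\S\ref{SectHom}. Consequences for fusive objects on the loop space, vector
bundles, fibrations and Betti numbers are drawn in \S\ref{SectCons}. The
appendix contains a proof of the one heat kernel estimate which is needed.

\section{Scalar curvature of loops}\label{SectLoops}

We first check that the two forms of the hypothesis agree.

\begin{lemma}\label{equiv} The inequality \eqref{loopineq} holds if and only
if $\Ric\ge C\phi^*h.$
\end{lemma}

\begin{proof} One implication follows by integration. For the other, apply
\eqref{loopineq} to the loops $\exp_x(\epsilon v\sin\theta),$ $v\in T_xM,$
divide by $\epsilon^2$ and let $\epsilon\to0.$
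\end{proof}

For $K=0$ the trace of \eqref{hyp} is
\begin{equation}
\operatorname{scal}\ge C|d\phi|^2.
\label{trace}\end{equation}
This is a condition of the type considered by Llarull \cite{Llarull}, whose
argument excludes maps of non-zero degree from a spin manifold to $S^n$ when
$C>n-1.$ On the other hand, for any $Y$ and any $C,$ the projection
$Y\times S^2\longrightarrow Y$ satisfies \eqref{trace} once the radius of
$S^2$ is small enough. So the Theorem is not a consequence of \eqref{trace}.
Nor can it be proved by showing that the image of $\phi$ is small.

\begin{proposition}\label{onto} For each $m$ and $C$ there is a closed
manifold of dimension $2m,$ with non-negative sectional curvature, and a
surjective map from it to $S^m$ satisfying $\Ric\ge C\phi^*h.$
\end{proposition}

\begin{proof} Give $S^2$ a smooth metric $dr^2+a(r)^2d\theta^2$ in which $a$
is concave and equal to $\frac12\sqrt r$ for $1\le r\le R.$ The curvature
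$-a''/a$ is non-negative and equals $1/(4r^2)$ on this interval. For large
$R$ there is a smooth function $\chi,$ with $0\le\chi'\le1$ and $\chi'$
supported in $(0,\log R),$ such that
\begin{equation*}
f=\frac{\chi(\log r)}{2\sqrt C},
\end{equation*}
extended to be locally constant outside the interval, takes every value in
$[-\pi,\pi].$ Then $C\,df\otimes df\le\Ric.$ On the product of $m$ copies of
this surface the functions $f$ define a map to $\bbR^m$ with image containing
the ball of radius $\pi.$ Composing with the exponential map of $S^m,$ which
does not increase lengths, gives $\phi.$
\end{proof}

\section{The square function}\label{SectSquare}

From now on $\phi$ is regarded as a map into the ambient Euclidean space and
\eqref{hyp} is assumed. Write $\Delta=\tr\nabla^2$ on functions and tensors,
let $P_s=e^{s\Delta}$ be the heat semigroup on functions and let $p_s(x,y)$
be its kernel. Set
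\begin{equation}
u_s=P_s\phi,\qquad A_s(v,v)=|du_s(v)|^2.
\label{defA}\end{equation}
Thus $A_s$ is a non-negative symmetric 2-tensor on $M,$ with $A_0=\phi^*h.$
Symmetric 2-tensors will be identified with endomorphisms using $g.$

The Ricci tensor enters twice. It bounds the initial value $A_0,$ and it is
the rate at which the heat flow damps $A_s.$ After integration in time these
two occurrences cancel.

\begin{proposition}\label{square} At each point of $M,$
\begin{equation}
\int_0^\infty e^{-2Ks}A_s\,ds\le\frac{g}{2C}.
\label{sq}\end{equation}
\end{proposition}

\begin{proof} If $\alpha$ is the differential of one component of $u_s$ then
the Bochner formula gives $(\partial_s-\Delta)\alpha=-\Ric(\alpha).$ In terms
of an orthonormal frame,
\begin{equation*}
(\partial_s-\Delta)(\alpha\otimes\alpha)=
-\Ric(\alpha)\otimes\alpha-\alpha\otimes\Ric(\alpha)
-2\sum_i\nabla_i\alpha\otimes\nabla_i\alpha.
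\end{equation*}
Sum over the components and drop the last term. With $S=\Ric+Kg$ and
$A'_s=e^{-2Ks}A_s$ it follows that
\begin{equation}
(\partial_s-\Delta)A'_s+SA'_s+A'_sS\le0.
\label{evol}\end{equation}

Since $M$ is closed, all derivatives of $u_s$ are bounded uniformly in
$s\ge0.$ So for $\epsilon>0$
\begin{equation*}
B=\int_0^\infty e^{-\epsilon s}A'_s\,ds
\end{equation*}
is a smooth tensor. Multiply \eqref{evol} by $e^{-\epsilon s},$ integrate,
and apply \eqref{hyp} to the boundary term:
\begin{equation}
\epsilon B-\Delta B+SB+BS\le A_0\le S/C.
\label{ell}\end{equation}

Now we use the maximum principle for tensors, as in Hamilton \cite{Hamilton}.
Let $b\ge0$ be the maximum of $B(v,v)$ over all unit tangent vectors,
attained at $v\in T_xM.$ Then $Bv=bv.$ Extending $v$ by parallel transport
along the geodesics from $x$ shows that $(\Delta B)(v,v)\le0.$ Thus
\eqref{ell} gives
\begin{equation*}
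\epsilon b+2b\,S(v,v)\le S(v,v)/C.
\end{equation*}
By \eqref{hyp}, $S(v,v)\ge0.$ If it vanishes then $b=0,$ and otherwise
$b\le1/(2C).$ Hence $B\le g/(2C)$ for every $\epsilon>0,$ and \eqref{sq}
follows by monotone convergence.
\end{proof}

No bound on $du_s$ at a fixed time is asserted here. However, averages in
time are uniformly Lipschitz.

\begin{lemma}\label{lip} For $0\le a<b$ and any tangent vector $v,$
\begin{equation}
\Big|\,d\Big(\int_a^bu_s\,ds\Big)(v)\Big|^2\le\frac{(b-a)e^{2Kb}}{2C}\,|v|^2.
\label{lipeq}\end{equation}
\end{lemma}

\begin{proof} By the Cauchy-Schwarz inequality the left side is at most
$(b-a)\int_a^bA_s(v,v)\,ds,$ to which \eqref{sq} applies.
\end{proof}

\section{Oscillation}\label{SectOsc}

The distance from $u_t$ to $Y$ is controlled by the variance of $\phi$ with
respect to the heat kernel,
\begin{equation*}
V_t(x)=\int_M|\phi(y)-u_t(x)|^2p_t(x,y)\,dy=P_t\big(|\phi|^2\big)(x)-|u_t(x)|^2.
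\end{equation*}
Indeed $p_t(x,y)\,dy$ is a probability measure and $\phi$ takes values in
$Y,$ so
\begin{equation}
\dist(u_t(x),Y)^2\le V_t(x).
\label{distV}\end{equation}
The trace of \eqref{sq} bounds the variance on average in time.

\begin{proposition}\label{meanvar} For each $x\in M$ and $T>0,$
\begin{equation}
\frac1T\int_0^TV_t(x)\,dt\le\frac nC\,e^{2KT}.
\label{meanvareq}\end{equation}
\end{proposition}

\begin{proof} Since $(\partial_s-\Delta)|u_s|^2=-2\tr A_s,$ differentiating
$P_{t-s}(|u_s|^2)$ in $s$ gives
\begin{equation}
V_t=2\int_0^tP_{t-s}(\tr A_s)\,ds.
\label{var}\end{equation}
Integrating in $t$ and setting $r=t-s,$
\begin{equation*}
\int_0^TV_t\,dt=2\int_0^TP_r\Big(\int_0^{T-r}\tr A_s\,ds\Big)dr.
\end{equation*}
The inner integral is bounded everywhere on $M$ by $ne^{2KT}/(2C),$ by
\eqref{sq}, and $P_r$ preserves upper bounds.
\end{proof}

To pass from most times to all times we need a modulus of continuity. This
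uses the full tensor inequality rather than its trace, and that is why the
constant below is of order $n$ rather than $n^2.$

\begin{proposition}\label{holder} For each $x\in M$ and $0<s<t,$
\begin{equation}
|u_t(x)-u_s(x)|^2\le\frac{n}{4C}\,\frac{t-s}{s}\,e^{2Kt}.
\label{holdereq}\end{equation}
\end{proposition}

\begin{proof} Set $w=\int_0^{t-s}u_r\,dr,$ so that $\Delta w=u_{t-s}-\phi.$
Applying $P_s$ and integrating by parts, with $p=p_s(x,\cdot),$
\begin{equation*}
u_t(x)-u_s(x)=\int_Mp\,\Delta w=-\int_Mdw(\nabla p).
\end{equation*}
Hence, by Lemma~\ref{lip} and the Cauchy-Schwarz inequality,
\begin{equation*}
|u_t(x)-u_s(x)|^2\le\frac{(t-s)e^{2K(t-s)}}{2C}\Big(\int_M|\nabla p|\Big)^2
\le\frac{(t-s)e^{2K(t-s)}}{2C}\int_M\frac{|\nabla p|^2}{p}.
\end{equation*}
Since \eqref{hyp} implies $\Ric\ge-Kg,$ Lemma~\ref{fisher} bounds the last
integral by $ne^{2Ks}/(2s).$
\end{proof}

\section{Construction of the homotopy}\label{SectHom}

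As $t\to\infty,$ $u_t$ converges uniformly to the mean value $\bar\phi$ of
$\phi.$ Setting $u_\infty=\bar\phi$ therefore gives a homotopy, with
parameter in $[0,\infty],$ from $\phi$ to a constant through maps into the
ambient space. For a sphere it is enough to show that this homotopy avoids
the origin.

\begin{proof}[Proof of part i) of the Theorem] Decreasing $C$ preserves
\eqref{hyp}, so we may take $n/C=3/4.$ Since $|\phi|=1$ we have $|u_s|\le1$
and $V_s=1-|u_s|^2.$ Thus Proposition~\ref{meanvar} becomes
\begin{equation}
\int_0^T|u_s(x)|^2\,ds\ge\frac T4\quad\forall\ T>0.
\label{lower}\end{equation}
Dividing by $T$ and letting $T\to\infty$ shows that $\bar\phi\ne0.$

Suppose that $u_t(x)=0$ for some $x$ and some $0<t<\infty.$ Then
Proposition~\ref{holder} gives
\begin{equation*}
|u_{\sigma t}(x)|^2\le
\begin{cases}
\min\big(1,\frac3{16}\frac{1-\sigma}{\sigma}\big),&0<\sigma<1,\\[2pt]
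\frac3{16}(\sigma-1),&\sigma>1.
\end{cases}
\end{equation*}
For $a>0$ the integral of $\min(1,a(1-\sigma)/\sigma)$ over $(0,1)$ is
$a\log(1+1/a).$ Since $\log(19/3)<2,$
\begin{equation*}
\int_0^{2t}|u_s(x)|^2\,ds\le t\Big(\frac3{16}\log\frac{19}3+\frac3{32}\Big)
<\frac{15}{32}\,t.
\end{equation*}
This contradicts \eqref{lower} for $T=2t.$ So $u_t/|u_t|,$
$t\in[0,\infty],$ is a null-homotopy of $\phi.$
\end{proof}

For a general admissible target let $\Pi$ be the projection to the nearest
point of $Y.$ It is smooth where $\dist(z,Y)<1$ and, by
\cite[Theorem 4.8]{Federer},
\begin{equation}
\|d\Pi_z\|\le\frac1{1-\dist(z,Y)}.
\label{proj}\end{equation}
In order to have a Lipschitz bound available, we replace $u_t$ by the average
\begin{equation*}
w_t=\frac1{2t}\int_t^{3t}u_s\,ds,\qquad w_0=\phi.
\end{equation*}
This depends continuously on $t\in[0,\infty)$ and converges uniformly to
$\bar\phi.$

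\begin{proposition}\label{near} For each $t>0,$
\begin{equation}
\dist(w_t,Y)\le c\Big(\frac nC\,e^{6Kt}\Big)^{\frac12},\qquad
\|dw_t\|^2\le\frac{e^{6Kt}}{4Ct},
\label{neareq}\end{equation}
where $c=\sqrt{3/2}+\sqrt{1/2}<2.$
\end{proposition}

\begin{proof} Set $\kappa=ne^{6Kt}/C$ and fix $x\in M.$ By
Proposition~\ref{meanvar} with $T=3t,$ the integral of $V_s(x)$ over $[t,3t]$
is at most $3t\kappa.$ So there is $s_0\in[t,3t]$ with
$V_{s_0}(x)\le3\kappa/2,$ and by \eqref{distV} the point $u_{s_0}(x)$ lies
within $\sqrt{3\kappa/2}$ of $Y.$ By Proposition~\ref{holder},
\begin{equation*}
|u_s(x)-u_{s_0}(x)|^2\le\kappa/2\quad\forall\ s\in[t,3t].
\end{equation*}
The same bound then holds with $u_s$ replaced by its average $w_t,$ which
proves the first estimate. The second is Lemma~\ref{lip} for the interval
$[t,3t].$
\end{proof}

\begin{proof}[Proof of parts ii) and iii) of the Theorem] If $K=0$ and
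$C\ge4n$ then $\dist(w_t,Y)\le c/2<1$ for all $t,$ and so also in the limit
$t=\infty.$ Thus $\Pi\circ w_t,$ $t\in[0,\infty],$ is a null-homotopy of
$\phi.$

If $K>0$ and $C\ge16n$ set $t_0=1/(12K).$ For $t\le t_0$ we have
$e^{6Kt}<5/3,$ so by \eqref{neareq}
\begin{equation*}
\dist(w_t,Y)<2\sqrt{5/48}<2/3,\qquad\|dw_{t_0}\|^2\le5K/C.
\end{equation*}
Hence $\Pi\circ w_t,$ $t\in[0,t_0],$ is a homotopy from $\phi$ to
$\psi=\Pi\circ w_{t_0}.$ By \eqref{proj},
$\|d\psi\|\le3\sqrt{5K/C}\le7\sqrt{K/C}.$
\end{proof}

\section{Fusion, bundles and Betti numbers}\label{SectCons}

We return first to the loop space. Recall from \cite{KM} the groups
$H^1_{\fus}(\cL Y)$ and $H^2_{\fus}(\cL Y)$ of classes of fusive functions
and fusive circle bundles. It is shown there that holonomy identifies them
with $H^2(Y;\mathbb Z)$ and $H^3(Y;\mathbb Z).$

\begin{corollary}\label{fusion} If $Y$ is admissible and \eqref{loopineq}
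holds with $C\ge4n,$ then $\cL\phi:\cL M\longrightarrow\cL Y$ is homotopic to
a constant through maps which commute with fusion and with
reparameterization. Pull-back by $\cL\phi$ vanishes on $H^1_{\fus}(\cL Y)$
and $H^2_{\fus}(\cL Y).$
\end{corollary}

\begin{proof} By Lemma~\ref{equiv}, part ii) of the Theorem applies.
Composition of loops with $\Pi\circ w_t$ commutes with both operations.
Holonomy commutes with pull-back, and $\phi^*$ vanishes on cohomology of
positive degree.
\end{proof}

Next consider vector bundles. Since the constants are independent of the
target, the condition below does not involve the rank.

\begin{corollary}\label{bundles} Let $E\subset M\times\mathbb C^N$ be a
smooth subbundle with orthogonal projection $Q.$ If
\begin{equation*}
\Ric(v,v)\ge8n\tr\big(dQ(v)^2\big)\quad\forall\ v\in TM
\end{equation*}
then $E$ is trivial.
\end{corollary}

\begin{proof} Let $k$ be the rank of $E,$ where we may assume $0<k<N,$ and
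give the Hermitian matrices the Hilbert-Schmidt norm. If $z$ is at distance
less than $1/\sqrt2$ from a projection of rank $k$ then, by the
Hoffman-Wielandt inequality, its eigenvalues $z_1\ge\dots\ge z_N$ satisfy
\begin{equation*}
(z_k-1)^2+z_{k+1}^2<\tfrac12.
\end{equation*}
This forces $z_k>z_{k+1},$ and then the spectral projection for the first $k$
eigenvalues is the unique nearest projection of rank $k.$ So the
Grassmannian, dilated by $\sqrt2,$ is admissible. Part ii) of the Theorem
applies to the classifying map $\phi=\sqrt2\,Q.$
\end{proof}

In particular, if $M$ is spin then twisting its Witten genus by such a
bundle, or by any bundle functorially associated to it, merely multiplies the
genus by the rank. This is the relative counterpart of the vanishing
predicted by Stolz.

The homotopy involves no choices, so it can also be carried out in families.

\begin{corollary}\label{families} Let $\pi:Z\longrightarrow X$ be a smooth
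fibre bundle of closed manifolds, with connected fibres of dimension $n$ and
a smooth family of metrics on them. If $Y$ is admissible and
$\phi:Z\longrightarrow Y$ satisfies $\Ric\ge4n\,\phi^*h$ on each fibre, then
$\phi$ is homotopic to a map which factors through $\pi.$
\end{corollary}

\begin{proof} The fibrewise heat flow depends continuously on the point of
$X.$ On each fibre $w_t$ has the same mean as $\phi.$ The diameters of the
fibres are bounded, so by the second estimate in \eqref{neareq} $w_t$
converges to the fibrewise mean uniformly on $Z.$ Now compose with $\Pi$ as
before.
\end{proof}

Finally, Gromov \cite{Gromov} bounded the Betti numbers of a manifold in
terms of its dimension, its diameter and a lower bound on sectional
curvature. Sha and Yang \cite{SY} showed that this fails for Ricci curvature.
Part iii) of the Theorem restores the bound for the part of the cohomology
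which is detected by a map satisfying \eqref{hyp}.

\begin{corollary}\label{betti} Under the hypotheses of part iii) of the
Theorem, and if $M$ has diameter at most $D,$ the map $\phi$ factors up to
homotopy through a simplicial complex with at most $N$ vertices, where $N$
depends only on $n$ and $D\sqrt K.$ In particular the rank of $\phi^*$ on
cohomology with coefficients in any field is at most $2^N.$
\end{corollary}

\begin{proof} Set $r=1/(2\sqrt K)$ and choose a maximal set of points $x_i$
with mutual distances at least $r.$ The open balls $B(x_i,r)$ cover $M$ and
the balls $B(x_i,r/2)$ are disjoint. Since $\Ric\ge-Kg,$ the Bishop-Gromov
inequality bounds their number in terms of $n$ and $D\sqrt K.$ Let
$\mathcal N$ be the nerve of the cover and let
$\rho:M\longrightarrow\mathcal N$ be the map defined by a subordinate
partition of unity.

The map $\psi$ given by the Theorem has Lipschitz constant at most
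$7\sqrt K/4,$ so
\begin{equation*}
|\psi(x_i)-\psi(x)|\le7/8\quad\text{for }x\in B(x_i,r).
\end{equation*}
Let $\lambda$ be the map from $\mathcal N$ to the ambient space which is
affine on simplices and sends the $i$th vertex to $\psi(x_i).$ The balls
belonging to a simplex have a common point, so $\lambda$ takes values within
$7/8$ of $Y.$ Likewise $|\lambda(\rho(x))-\psi(x)|\le7/8$ for every $x.$
Applying $\Pi$ to the linear homotopy between these two maps shows that
$\psi,$ and hence $\phi,$ is homotopic to $(\Pi\circ\lambda)\circ\rho.$
\end{proof}

We do not know whether the condition $C>n-1$ is sufficient in part i) of the
Theorem.

\appendix
\section{Fisher information}\label{SectFisher}

The following estimate is well known. For $K=0$ it is the integral of the
inequality of Li and Yau \cite{LY}; see also \cite{BGL}. The short proof is
included to fix the constants.

\begin{lemma}\label{fisher} If $M$ is closed and connected, of dimension $n,$
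and $\Ric\ge-Kg$ with $K\ge0,$ then for $p=p_t(x,\cdot)$
\begin{equation*}
I(t)=\int_M\frac{|\nabla p|^2}p\le\frac{n}{2t}\,e^{2Kt}.
\end{equation*}
\end{lemma}

\begin{proof} The function $\ell=\log p$ satisfies
$\partial_t\ell=\Delta\ell+|\nabla\ell|^2.$ Set $F=|\nabla\ell|^2,$ so that
$I=\int pF.$ By the Bochner formula
\begin{equation*}
(\partial_t-\Delta)F=-2|\nabla^2\ell|^2-2\Ric(\nabla\ell,\nabla\ell)
+2\langle\nabla\ell,\nabla F\rangle.
\end{equation*}
Now $I'=\int p\,(\partial_t+\Delta)F$ and
$\int p\,\Delta F=-\int p\,\langle\nabla\ell,\nabla F\rangle,$ so
\begin{equation*}
I'=-2\int_M\big(|\nabla^2\ell|^2+\Ric(\nabla\ell,\nabla\ell)\big)p.
\end{equation*}
Since $|\nabla^2\ell|^2\ge(\Delta\ell)^2/n$ and $\int p\,\Delta\ell=-I,$ the
Cauchy-Schwarz inequality gives
\begin{equation*}
I'\le-\frac2nI^2+2KI.
\end{equation*}
The heat kernel is not constant at any finite time, so $I>0$ and this can be
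written
\begin{equation*}
\big(e^{2Kt}/I\big)'\ge\frac2n\,e^{2Kt}\ge\frac2n.
\end{equation*}
Integrating from $\delta$ to $t$ and letting $\delta\to0$ completes the
proof.
\end{proof}

\end{document}
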